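\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{THEOREM}
\newtheorem{example}{EXAMPLE}

\title{THE MERCHANDISING MATHEMATICIAN IN A CHANGING MARKET. FIXED POINTS AND THE VALUE OF FORESIGHT.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fixed point theorem for the profit intensity is extended to seasonal markets in which $N$ assets are bought and sold in divisible bundles under a position limit of $K$ lots. The intensity at the fixed point is shown to be at least $1-\frac83\sqrt{N/K}$ times that of a trader who knows the future. The same bound holds for every horizon and every sequence of independent offers, and the order $\sqrt{N/K}$ cannot be improved. For one indivisible asset with initial stock $B_0$, an explicit rule with competitive ratio $1+O(1/\sqrt{B_0})$ is given. This removes the logarithm from the best previous guarantee and matches the order of the known lower bound.
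\end{abstract}

\section{INTRODUCTION}

A merchant has to answer each quotation before the next one is known, and has only so much room for stock. Piotrowski and S\l adkowski (2001) studied the simplest situation of this kind, the {\bf merchandising mathematician model} (MM model). One lot of one asset is bought below a withdrawal price and then sold at random, and the law of the quotations never changes. Their theorem says that the profit intensity is maximal at its fixed point, and that this point exists and is positive. They note that the recipe fails when both moves have withdrawal prices, and that rapidly changing demand and supply are not covered. Later work on the model includes maximum entropy curves, Piotrowski and S\l adkowski (2008), and negative probabilities, Makowski et al.\ (2015).

We lift these restrictions and replace positivity by a lower bound of the best possible order. The yardstick is a {\bf prophet}, a trader who sees all future quotations. Correa et al.\ (2023) showed that with one lot and identically distributed prices half of the prophet's profit can be secured. For changing laws and one initial lot the fraction is one third, Azar et al.\ (2025a). Aggarwal et al.\ (2026a) separated demand from supply and allowed a store of capacity $B$ with initial stock $B_0$. They proved that a relative loss of order $1/\sqrt{B_0}$ can be unavoidable. The strongest guarantees known to us are those of Aggarwal et al.\ (2026b): one third for $B=1$, and a relative loss $O(\sqrt{\log B_0/B_0})$ in general. The results we know for several assets concern other settings: stationary markets, Cohen (2026), stocks that are all quoted at every step, Rajput et al.\ (2025), and adversarial bundles with logarithmic ratios, Azar et al.\ (2025b).

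Theorem 1 below is the fixed point theorem for many assets, two-way trading and seasonal laws. Our main results are the estimates that follow it. Theorems 2 and 3 show that the worst relative loss with $N$ assets and a limit of $K\ge N$ lots has the exact order $\sqrt{N/K}$, however long the horizon and however fast the market changes. Theorem 4 closes the logarithmic gap in the model of Aggarwal et al.

\section{THE PROFIT INTENSITY AND FORESIGHT}

A {\bf position} $x\in\mathbb R^N$ lists the holdings of $N$ assets, measured from a reference portfolio. We fix a norm $\|\cdot\|$ and a number $K>0$, and require the position to stay in the ball
\begin{equation}
Q\equiv\{x:\ \|x\|\le K\}.
\end{equation}
The maximum norm describes separate stores of capacity $2K$. The norm $\sum_i|x_i|$ describes a limit on gross exposure.

At each step $t=1,2,\ldots$ the trader sees an {\bf offer} $(\Delta_t,r_t)\in\mathbb R^N\times\mathbb R$. Accepting a fraction $u_t\in[0,1]$ of it brings the profit $u_tr_t$ and leads to the position
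\begin{equation}
x_t=x_{t-1}+u_t\Delta_t\in Q,\qquad x_0=0 .
\end{equation}
All signs are allowed. For $N=1$, a purchase at the logarithmic quotation $p$ is the offer $(1,-p)$, and a sale at $q$ is $(-1,q)$. For $N>1$ an offer may exchange one basket for another. We assume that the offers are independent, that their laws are known, and that
\begin{equation}
\|\Delta_t\|\le1,\qquad E|r_t|<\infty .
\end{equation}
The laws may depend on $t$ in any way.

A strategy is {\bf rational} if $u_t$ depends only on the first $t$ offers and on private randomness. The prophet's fractions may depend on all the offers. Let $W_n$ and $W_n^*$ be the suprema of $E(\sum_{t\le n}u_tr_t)$ over these two classes. The {\bf profit intensity} of a strategy is
\begin{equation}
\liminf_{n\to\infty}\frac1n\,E\Big(\sum_{t\le n}u_tr_t\Big).
\end{equation}
When trading splits into independent, identically distributed cycles, the renewal reward theorem turns this into the mean profit of a cycle divided by its mean duration, which is the definition used in the MM model. For the prophet we put $\rho^*\equiv\limsup W_n^*/n$.

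\section{THE MM MODEL WITH MANY ASSETS}

Withdrawal prices must now depend on the position, so we obtain them as slopes of a function. A {\bf valuation} is a concave, upper semicontinuous function $f:Q\to[-\infty,\infty)$ that is finite on the interior $Q^\circ$. It is bounded above. We use two facts from Rockafellar (1970), Sections 7 and 10. Every finite concave function on $Q^\circ$ extends to exactly one valuation. Pointwise convergence of valuations on $Q^\circ$ to a finite limit is uniform on compact subsets. By $\nabla f(x)$ we mean the supergradient of least Euclidean length at $x\in Q^\circ$.

The {\bf correction} of a valuation by the offer of step $t$ is
\begin{equation}\label{M}
(M_tf)(x)\equiv E\Big(\max\{ur_t+f(x+u\Delta_t):\ 0\le u\le1,\ x+u\Delta_t\in Q\}\Big).
\end{equation}
This map is monotone, commutes with adding constants, and satisfies $f\le M_tf\le\max f+E|r_t|$. The function $M_tf$ is again a valuation. It is concave because the problem in (\ref{M}) is jointly concave in $(x,u)$, and upper semicontinuous by compactness and Fatou's lemma. The maximizer can be chosen measurably, Bertsekas and Shreve (1978), Proposition 7.33. Backward induction gives
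\begin{equation}\label{V}
W_n=V_0(0),\qquad\text{where }V_n=0,\quad V_{t-1}=M_tV_t .
\end{equation}

For a valuation $f$, an offer $(\Delta,r)$ and $x\in Q^\circ$, define the {\bf gain} and the {\bf marginal gain} by
\[
G(x)\equiv\max_u\{ur+f(x+u\Delta)\}-f(x),\qquad g(x)\equiv r+\nabla f(x)\cdot\Delta ,
\]
with $u$ restricted as in (\ref{M}). Put $g^+=\max(g,0)$ on $Q^\circ$ and $g^+=0$ elsewhere. The maximized function is concave in $u$, and its derivative is $g(x+u\Delta)$ for almost all feasible $u$. Hence
\begin{equation}\label{gain}
G(x)=\int_0^1g^+(x+s\Delta)\,ds .
\end{equation}
Thus $\nabla f$ is the vector of {\bf withdrawal prices}: the trader goes on accepting while the marginal gain is positive.

We call the market {\bf seasonal} if the laws of the offers have a period $T$. It is {\bf two-way} if, in addition, for every $\ell\in\mathbb R^N\setminus\{0\}$ the event $\ell\cdot\Delta_t>0$ has positive probability for some $t$. Put $M\equiv M_1M_2\cdots M_T$.

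\begin{theorem}
In a seasonal two-way market the map $f\mapsto Mf-(Mf)(0)$ has a fixed point. That is, there are a valuation $\phi$ with $\phi(0)=0$ and a number $\rho$ such that
\begin{equation}\label{fix}
M\phi=\phi+T\rho .
\end{equation}
For every such pair, $\rho=\lim W_n/n$ is the maximal profit intensity of rational strategies. It is attained by choosing $u_t$ to maximize $ur_t+\phi_t(x_{t-1}+u\Delta_t)$, where $\phi_t$ is the $T$-periodic sequence given by $\phi_T=\phi$ and $\phi_{t-1}=M_t\phi_t-\rho$.
\end{theorem}
{\bf Proof}\\
We use the standard vanishing discount method, see e.g.\ Feinberg and Liang (2016). The compactness it requires will come from (\ref{gain}).

Let $A=\sum_{t\le T}E|r_t|$. For $0<\beta<1$ the map $\beta M$ is a contraction of the bounded valuations in the supremum norm. Its fixed point satisfies $0\le f_\beta\le\beta A/(1-\beta)$. Each $M_t$ is monotone and never lowers a valuation, so
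\begin{equation}\label{disc}
0\le M_tf_\beta-f_\beta\le Mf_\beta-f_\beta=\frac{1-\beta}{\beta}f_\beta\le A .
\end{equation}
Let $0<\varepsilon<\min(1,K)$ and $Q'=\{\|x\|\le K-\varepsilon\}$. Then $Q'\subset Q+s\Delta_t$ for $0\le s\le\varepsilon$. Integrating (\ref{disc}) over $Q$ and using (\ref{gain}), we get
\[
\varepsilon\int_{Q'}E\big((r_t+\nabla f_\beta(x)\cdot\Delta_t)^+\big)\,dx\le A\,{\rm vol}(Q).
\]
By the two-way property and compactness of the unit sphere, there is $c>0$ with $\sum_{t\le T}E((r_t+\ell\cdot\Delta_t)^+)\ge c|\ell|-A$ for all $\ell$, where $|\cdot|$ is the Euclidean length. Therefore $\int_{Q'}|\nabla f_\beta|$ is bounded uniformly in $\beta$.

Concavity gives $\nabla f_\beta(x')\cdot(x-x')\ge\nabla f_\beta(x)\cdot(x-x')$. Hence $|\nabla f_\beta(x')|\ge\frac12|\nabla f_\beta(x)|$ whenever $x-x'$ makes an angle of at most $\pi/3$ with $\nabla f_\beta(x)$. Such points $x'$ fill a fixed fraction of a Euclidean ball around $x$. The integral bounds thus imply that $\nabla f_\beta$ is bounded on compact subsets of $Q^\circ$, uniformly in $\beta$. By the Arzel\`a--Ascoli theorem there is a sequence $\beta\to1$ along which $f_\beta-f_\beta(0)$ converges on $Q^\circ$ to a valuation $\phi$, and $(1-\beta)f_\beta(0)$ converges to a number $T\rho$. Then $Mf_\beta-f_\beta\to T\rho$ on $Q^\circ$.

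To obtain (\ref{fix}) it remains to check that each $M_t$ preserves convergence on $Q^\circ$. Fix $x\in Q^\circ$ and an offer, let $\bar u$ be the largest feasible fraction, and let $0<\kappa<1$. Denote by $G_\kappa(x)$ the gain when $u$ is restricted to $[0,\kappa\bar u]$. Concavity gives $\kappa G(x)\le G_\kappa(x)\le G(x)$. Along a convergent sequence of valuations $G_\kappa(x)$ converges to the corresponding quantity for the limit, because it involves only a compact segment in $Q^\circ$. Letting $\kappa\to1$ shows the same for $G(x)$. The supergradients at $x$ stay bounded and $G(x)\le|g(x)|$, so the expectations converge as well. This proves (\ref{fix}) on $Q^\circ$, and hence on $Q$.

Now take any solution of (\ref{fix}). Every rational strategy satisfies
\[
E\big(u_tr_t+\phi_t(x_t)\,\big|\,\text{the past}\big)\le\phi_{t-1}(x_{t-1})+\rho ,
\]
with equality for the strategy in the statement. The $\phi_t$ are bounded above, so that strategy earns at least $n\rho-O(1)$ in expectation in $n$ steps. Given any rational strategy, multiply its fractions by $\kappa<1$. The positions then stay in $\kappa Q$, where the $\phi_t$ are bounded. Hence $\kappa W_n\le n\rho+C_\kappa$ with $C_\kappa$ independent of $n$. Let $n\to\infty$ and then $\kappa\to1$. \hfill$\Box$

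\begin{example}[the original MM model]
Let $N=T=1$ and $K=\frac12$, so that the store holds one lot. Let the offer be $(1,-p)$ or $(-1,q)$, each with probability $\frac12$. The mean wait for an offer of a given kind is $\theta=2$. For $\phi(x)=cx$ we have
\[
M\phi(x)-\phi(x)=\tfrac12\big(\tfrac12-x\big)E\big((c-p)^+\big)+\tfrac12\big(\tfrac12+x\big)E\big((q-c)^+\big),
\]
so (\ref{fix}) becomes
\begin{equation}
\theta\rho=E\big((c-p)^+\big)=E\big((q-c)^+\big).
\end{equation}
This is the elementary rule for two rational moves. A random sale is worth the mean quotation, normalized to zero. Putting $q=0$ and $c=-a$ we obtain $\theta\rho=a=E((-p-a)^+)$. This is the fixed point condition (17) of Piotrowski and S\l adkowski (2001), an instance of the general criterion for maximizing a ratio, Dinkelbach (1967).
\end{example}

\section{THE PROFIT AT THE FIXED POINT}

We now ask how large $\rho$ is. Put
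\begin{equation}
\delta\equiv\sqrt{\frac{N+1}{2K}},\qquad
\Gamma\equiv\begin{cases}\dfrac{(1-\delta)^2(3+\delta)}{3(1+\delta)}&\text{if }\delta\le\frac12,\\[3mm]
\dfrac{7}{144\,\delta^2}&\text{if }\delta>\frac12 .\end{cases}
\end{equation}
Since $(1-\delta)^2(3+\delta)\ge3-5\delta\ge(1+\delta)(3-8\delta)$, we always have
\begin{equation}
\Gamma\ge1-\frac83\,\delta\ge1-\frac83\sqrt{\frac NK}.
\end{equation}

\begin{theorem}
For every norm, every sequence of independent offers and every $n$,
\begin{equation}
W_n\ge\Gamma\,W_n^* .
\end{equation}
In particular, the intensity at the fixed point of Theorem 1 satisfies $\Gamma\rho^*\le\rho\le\rho^*$.
\end{theorem}
{\bf Proof}\\
We average the valuations (\ref{V}) over a nested family of balls that follow the prophet's mean position. Small balls follow it almost exactly, while the largest one is $Q$ and does not move. The marginal gain on each ball is paid for by the gain on slightly larger balls.

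Suppose first that $\delta\le\frac12$. Put $\mu=(N+1)/2\ge1$ and $R=\sqrt{\mu K}$. For $\xi\in[\mu,R]$ and $y\in Q$ let
\[
b(\xi)=\frac\mu\xi,\qquad v(\xi)=\Big(1-\frac\mu\xi\Big)\Big(1-\frac\xi K\Big),\qquad Q_\xi=v(\xi)\,y+b(\xi)\,Q .
\]
We have $v(\mu)=0$, $v'=\mu/\xi^2-1/K\ge0$ and $v+b=1-(\xi-\mu)/K$. The centres of $Q_\xi$ and $Q_{\xi+s}$ are at distance at most $K(v(\xi+s)-v(\xi))$, and their radii differ by this number plus $s$. Therefore
\begin{equation}\label{nest}
Q_{\xi+s}\subset Q_\xi+s\Delta\qquad\text{for }\|\Delta\|\le1,\quad 0\le s\le R-\xi .
\end{equation}
Taking $\Delta=0$ shows that all the balls lie in $Q_\mu=Q$.

Fix an offer and a bounded valuation $f$. The gradient of $f$ is integrable over $Q$, because on any line the variation of $f$ is at most twice its oscillation. Write $\langle\cdot\rangle_\xi$ for the uniform average over $Q_\xi$. The volume of $Q_\xi$ is proportional to $\xi^{-N}$, so (\ref{gain}) and (\ref{nest}) give
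\[
\langle G\rangle_\xi\ge\int_0^{\min(1,R-\xi)}\Big(\frac{\xi}{\xi+s}\Big)^N\langle g^+\rangle_{\xi+s}\,ds .
\]
Multiply by $\xi$, integrate, and substitute $\zeta=\xi+s$. With $\sigma=\min(1,\zeta-\mu)$ the result is
\begin{equation}\label{swap}
\int_\mu^R\xi\,\langle G\rangle_\xi\,d\xi\ge\int_\mu^R\zeta\,\langle g^+\rangle_\zeta\int_0^\sigma\Big(1-\frac s\zeta\Big)^{N+1}ds\;d\zeta .
\end{equation}
By Bernoulli's inequality the inner integral is at least $\sigma-\mu\sigma^2/\zeta$. If $\sigma=1$, this equals $1-\mu/\zeta$. If $\sigma=\zeta-\mu<1$, it equals
\[
\frac\sigma\zeta\big(1+(\mu-1)(1-\sigma)\big)\ge\frac\sigma\zeta=1-\frac\mu\zeta .
\]
In both cases it is at least $v(\zeta)\ge0$.

From now on let $\xi$ be random, with density proportional to $\xi$ on $[\mu,R]$, and let $U$ be uniform on $Q$. We take them independent of each other and of everything else. For $Z=v(\xi)y+b(\xi)U$, inequality (\ref{swap}) yields
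\begin{equation}\label{key}
E\big(G(Z)\big)\ge E\big(v(\xi)\,g(Z)\big).
\end{equation}
This holds for every fixed $y\in Q$, every fixed offer and every bounded valuation.

Let $\alpha_1,\ldots,\alpha_n$ be the fractions used by a prophet. The mean positions $y_t=\sum_{i\le t}E(\alpha_i\Delta_i)$ lie in $Q$ by convexity. Put $Z_t=v(\xi)y_t+b(\xi)U$. Let $G_t$ and $g_t$ correspond to the bounded valuation $V_t$ of (\ref{V}) and the offer $(\Delta_t,r_t)$. We use in turn $G_t\ge0$, inequality (\ref{key}) conditionally on $(\alpha_t,\Delta_t,r_t)$, and concavity:
\begin{align*}
E\big(V_{t-1}(Z_{t-1})-V_t(Z_{t-1})\big)&=E\big(G_t(Z_{t-1})\big)\ge E\big(\alpha_tG_t(Z_{t-1})\big)\\
&\ge E\big(\alpha_t\,v(\xi)\,g_t(Z_{t-1})\big)\\
&=E(v)E(\alpha_tr_t)+E\big(\nabla V_t(Z_{t-1})\cdot(Z_t-Z_{t-1})\big)\\
&\ge E(v)E(\alpha_tr_t)+E\big(V_t(Z_t)-V_t(Z_{t-1})\big).
\end{align*}
Cancel $E(V_t(Z_{t-1}))$ and sum over $t$. Since $V_n=0$ and $E(Z_0)=0$, Jensen's inequality gives
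\[
W_n=V_0(0)\ge E\big(V_0(Z_0)\big)\ge E(v)\sum_{t\le n}E(\alpha_tr_t).
\]
Finally $\mu/R=R/K=\delta$, and so
\[
E(v)=\frac{2}{R^2-\mu^2}\int_\mu^R(\xi-\mu)\Big(1-\frac\xi K\Big)d\xi
=\frac{R-\mu}{R+\mu}\Big(1-\frac{\mu+2R}{3K}\Big)=\Gamma .
\]

If $\delta>\frac12$, multiply all offers by $\kappa=1/(4\delta^2)<1$ and keep the set $Q$. This cannot help a rational trader, and the prophet still earns at least $\kappa W_n^*$. In the norm $\|\cdot\|/\kappa$ the new market has the limit $K/\kappa$, hence $\delta=\frac12$ and the factor $\frac7{36}$. Thus $W_n\ge\frac7{36}\kappa W_n^*=\Gamma W_n^*$. \hfill$\Box$\\

Divisibility matters little when there are few kinds of bundles. Suppose that the $\Delta_t$ take $L<K$ nonzero values in all, with arbitrary prices. Multiply the optimal fractions by $1-L/K$. For each kind keep their running sum, started from an independent uniform number in $[0,1)$, and accept a whole offer when the integer part of this sum increases. The rounding is unbiased and moves the position by at most $L$ in norm. A trader confined to whole offers therefore earns at least $(1-L/K)\Gamma W_n^*$.

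The next theorem shows that the dependence on both $N$ and $K$ is real.

\begin{theorem}
Let $K\ge N$ be integers and $\|x\|=\sum_i|x_i|$. There is a seasonal two-way market with $\rho^*>0$ and
\begin{equation}
\rho\le\Big(1-\frac1{14}\sqrt{\frac NK}\Big)\rho^* .
\end{equation}
\end{theorem}
{\bf Proof}\\
We make the trader solve $N$ newsvendor problems in every season. Let $m=\lfloor K/N\rfloor$ and let $e_1,\ldots,e_N$ be the unit vectors. A season has three stages.
\begin{enumerate}
\item For each $i$ there are $K$ offers $(e_i,0)$ and $K$ offers $(-e_i,0)$. This whole list is presented twice, so that one can pass freely from any position to $0$ and then to any position.
\item For $i=N,N-1,\ldots,1$ there are $m$ steps, each offering $(-e_i,1)$ or $(0,0)$ with probability $\frac12$. They are followed by $(N-1)m$ sure offers $(-e_1,1)$.
\item There are $2K$ sure offers $(e_1,1)$.
\end{enumerate}
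Let $D_i$ be the number of offers $(-e_i,1)$ in the season. We have $\sum_{i\ge2}D_i\le D_1\le K$, so $D-Ke_1\in Q$. The prophet moves to this point, meets all the demand, and then accepts all of stage 3. The mean profit of a season is
\[
S=2K+\sum_iE(D_i)\le2K+\tfrac32Nm .
\]

A rational trader ends stage 1 at a point $c-Ke_1$, with $c$ independent of $D$, and then sells amounts $d_i\le D_i$. Feasibility forces $c_1\ge d_1$. In stage 3 only the first coordinate moves, from $c_1-d_1-K$ to at most $K-\sum_{i\ge2}|c_i-d_i|$. The profit of the season is therefore at most
\[
2K+\sum_i\big(d_i-|c_i-d_i|\big)\le2K+\sum_i\big(D_i-|c_i-D_i|\big).
\]
The variable $Y=D_i-E(D_i)$ is symmetric, with $E(Y^2)=m/4$ and $E(Y^4)\le3(m/4)^2$. By symmetry and H\"older's inequality,
\[
E|c_i-D_i|\ge E|Y|\ge\frac{E(Y^2)^{3/2}}{E(Y^4)^{1/2}}\ge\sqrt{\frac m{12}} .
\]
Thus $T\rho\le S-N\sqrt{m/12}$, while $T\rho^*\ge S$. With $\beta=Nm/K\in[\frac12,1]$ we obtain
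\[
1-\frac\rho{\rho^*}\ge\frac{\sqrt\beta}{\sqrt{12}\,(2+\frac32\beta)}\sqrt{\frac NK}.
\]
The coefficient increases on $[\frac12,1]$ and exceeds $\frac1{14}$ at $\beta=\frac12$. \hfill$\Box$

\section{DEMAND AND SUPPLY OF WHOLE LOTS}

For one asset there is an explicit strategy that trades whole lots and need not start in the middle of the store. We adopt the model of Aggarwal et al.\ (2026b). The stock is an integer between $0$ and $B$, where $B=\infty$ is allowed. The trader starts with $B_0$ lots, $1\le B_0\le B$, and may discard some of them before the first step. At step $t\le n$ a supply price $p_t$ and a demand price $q_t$ are quoted, and either may be missing. The pairs are independent and integrable, with known but otherwise arbitrary joint laws. The trader may buy one lot, sell one lot, or pass. The profit is receipts minus payments. Put
\begin{equation}\label{gamma}
k\equiv\min(B,2B_0),\qquad \frac1\gamma\equiv1+\frac{2}{k\sqrt{1-e^{-2/k}}} .
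\end{equation}

Fix an optimal strategy of the prophet. Let $\pi_t^+$ and $\pi_t^-$ be the probabilities that it buys and sells at step $t$, and let $y_t$ be its mean stock. Then
\begin{equation}
y_0\le B_0,\qquad y_t=y_{t-1}+\pi_t^+-\pi_t^-,\qquad 0\le y_t\le B .
\end{equation}
Our trader keeps an initial stock $X_0$ obtained by rounding
\begin{equation}\label{start}
m_0\equiv(1-\gamma)\frac k2+\gamma y_0\le B_0
\end{equation}
at random to a neighbouring integer, so that $E(X_0)=m_0$. Step $t$ of the {\bf rank rule} is as follows.
\begin{enumerate}
\item Draw a {\bf request} (buy, sell or pass) from the conditional law of the prophet's action given $(p_t,q_t)$.
\item Let $F$ be the unconditional distribution function of the stock $X_{t-1}$. Draw the {\bf rank} $\chi_t$ uniformly from the interval $[F(X_{t-1}-1),F(X_{t-1})]$.
\item Execute a request to buy if $\chi_t\le\gamma$, and a request to sell if $\chi_t>1-\gamma$.
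\end{enumerate}
The function $F$ is computed recursively from the numbers $\pi_t^\pm$. For sales alone, this is the quantile rule of the ``magician'' of Alaei (2014). The reduction of trading to executing both kinds of request with one common probability is due to Aggarwal et al.\ (2026b), as is the compression of the mean stock away from the walls of the store. Note that the rule never checks whether the store is empty or full.

\begin{theorem}
The rank rule keeps the stock in $\{0,\ldots,B\}$ with probability one, and its expected profit is exactly $\gamma$ times that of the prophet. Moreover,
\begin{equation}\label{ratio}
\frac1\gamma\le1+\frac{\sqrt{2k+4}}{k},
\end{equation}
which is at most $1+2/\sqrt{B_0}$ whenever $B\ge2$.
\end{theorem}
{\bf Proof}\\
We let the rule run on all the integers. The rank $\chi_t$ is uniform on $[0,1]$ and independent of the prices and the request of step $t$. Every request is therefore executed with conditional probability $\gamma$, and the statement about the profit follows. Inequality (\ref{ratio}) follows from $1-e^{-2/k}\ge2/(k+2)$. If $B\ge2$, then $k\ge\max(2,B_0)$, which gives the last assertion. It remains to prove feasibility.

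For integers $j$ consider the {\bf shortfall} $L_t(j)\equiv E((j-X_t)^+)$. Its increments are $L_t(j+1)-L_t(j)=P(X_t\le j)$. A purchase lowers $(j-X)^+$ by one exactly when $X\le j-1$. Given a request to buy, this occurs with probability $\min(F(j-1),\gamma)$. A sale raises it by one exactly when $X\le j$. Given a request to sell, this occurs with probability $(F(j)-1+\gamma)^+$. Hence, writing $L=L_{t-1}$,
\begin{equation}\label{rec}
\begin{split}
L_t(j)={}&(1-\pi_t^+-\pi_t^-)\,L(j)+\pi_t^+\max\{L(j-1),\,L(j)-\gamma\}\\
&+\pi_t^-\max\{L(j),\,L(j+1)-1+\gamma\}.
\end{split}
\end{equation}
The right-hand side is monotone in the function $L$. We shall exhibit an upper bound that is preserved by this recursion and vanishes at $j=0$.

Put
\[
z=\sqrt{1-e^{-2/k}},\qquad\lambda=-\ln(1-z),\qquad v=\frac z\lambda=\int_0^1e^{-\lambda u}du,\qquad\omega=\frac\gamma v .
\]
Since $\lambda-\ln(1+z)=2/k$, definition (\ref{gamma}) gives
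\begin{equation}\label{const}
\frac{1-\omega}{\omega}=\frac{z-\ln(1+z)}{\lambda}>0,\qquad\frac\omega\lambda=(1-\gamma)\frac k2 .
\end{equation}
Let $\psi(s)=s-(1-e^{-\lambda s})/\lambda$ for $s\ge0$ and $\psi(s)=0$ for $s\le0$. Define
\[
H(j,y)\equiv(1-\omega)j^++\omega\,\psi(j-vy),\qquad J(j,y)\equiv-\frac{\partial H}{\partial y}=\gamma\,\psi'(j-vy).
\]
The function $H$ is convex in $y$ and nondecreasing in $j$, and $0\le J\le\gamma$. We claim that for $y\ge0$ and all integers $j$,
\begin{align}
H(j,y)-H(j-1,y)&\ge J(j,y),\label{buy}\\
H(j+1,y)-H(j,y)&\le1-\gamma+J(j,y).\label{sell}
\end{align}

Write $s=j-vy$. If $s\le0$, then $J=0$ and (\ref{buy}) is clear. If $s>0$, then $j\ge1$, and (\ref{buy}) reads
\[
v\psi'(s)-\psi(s)+\psi(s-1)\le\frac{1-\omega}{\omega}.
\]
For $s\ge1$ the left-hand side is $v-1+v(e^\lambda-1)e^{-\lambda s}$, which decreases. For $0\le s\le1$ it is $(1+z)(1-e^{-\lambda s})/\lambda-s$. This concave expression is largest at $e^{\lambda s}=1+z$, where it equals $(z-\ln(1+z))/\lambda$. By (\ref{const}), this proves (\ref{buy}).

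For (\ref{sell}), note that $1-\psi'(s+u)\ge e^{-\lambda u}(1-\psi'(s))$ for all $s$ and all $u\ge0$. Integration over $0\le u\le1$ gives $\psi(s+1)-\psi(s)\le1-v+v\psi'(s)$. Multiplying by $\omega$ and adding $1-\omega$ proves (\ref{sell}).

We now show by induction that
\begin{equation}\label{inv}
L_t(j)\le H(j,y_t)\qquad\text{for all integers }j .
\end{equation}
We have $L_0(j)=(j-m_0)^+$. On the other hand $H\ge0$, and $\psi(s)\ge s-1/\lambda$ gives $H(j,y_0)\ge j-\gamma y_0-\omega/\lambda=j-m_0$. This settles $t=0$, and would also do so for any larger value of $m_0$. Assume (\ref{inv}) for $t-1$, and evaluate $H$ and $J$ at $(j,y_{t-1})$. By (\ref{buy}) and $J\le\gamma$, the first maximum in (\ref{rec}) is at most $H-J$. By (\ref{sell}) and $J\ge0$, the second is at most $H+J$. Convexity in $y$ then yields
\[
L_t(j)\le H-(\pi_t^+-\pi_t^-)J=H+(y_t-y_{t-1})\frac{\partial H}{\partial y}\le H(j,y_t).
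\]
This proves (\ref{inv}). Since $y_t\ge0$, we get $L_t(0)\le H(0,y_t)=0$, that is, $X_t\ge0$ almost surely.

Finally let $B<\infty$. The free space $B-X_t$ obeys the same rule, with purchases and sales interchanged and with $B-y_t\ge0$ in place of $y_t$. Because $B\ge k$, its initial mean satisfies
\[
B-m_0\ge(1-\gamma)\frac k2+\gamma(B-y_0).
\]
The argument above therefore gives $B-X_t\ge0$ almost surely. \hfill$\Box$\\

Aggarwal et al.\ (2026a) proved that no rational strategy guarantees more than a fraction $1-\Omega(1/\sqrt{B_0})$ of the prophet's profit, even for identically distributed prices. Theorem 4 thus fixes the optimal competitive ratio at $1+\Theta(1/\sqrt{B_0})$, for identical and for changing laws alike.

In the language of Aggarwal et al.\ (2026b), the rank rule is an exactly $\gamma$-selectable, distribution-aware, two-sided contention resolution scheme. They obtained exact selectability only for $B=1$. Their large-capacity scheme forces the stock to have a truncated Laplace law. Here the law is only bounded, in the sense of (\ref{inv}), and each wall has a bound of its own, so no tail has to be cut off.

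\begin{example}[small and large stores]
With one initial lot and any $B\ge2$, formula (\ref{gamma}) gives $1/\gamma=1+(1-e^{-1})^{-1/2}<2.26$. For large $B_0$ and $B\ge2B_0$ it gives $1+(1+o(1))/\sqrt{B_0}$. For $B=1$ it gives about $3.15$, slightly worse than the known optimal ratio $3$.
\end{example}

\section{CONCLUDING REMARKS}

The fixed point description of the best strategy survives two-way trading, many assets and seasonal laws, once the single withdrawal price is replaced by the gradient of a concave valuation. The resulting intensity is positive whenever the prophet's is, and foresight is almost worthless when $K$ is large compared with $N$. Changes of the market do have a price. In a stationary one-asset market the long-run relative loss is at most $1/(B+1)$, Cohen (2026), whereas seasons raise the worst case to the order $1/\sqrt B$.

Several questions remain. Our bounds are optimal in order, but we do not know the best constants. Theorem 3 concerns a limit on gross exposure. Is the dependence on $N$ milder for separate stores and small bundles? The strategy behind Theorem 2 comes from dynamic programming in $N$ variables, and we make no claim that it can be computed quickly. It would be useful to find a many-asset counterpart of the rank rule.

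\begin{center}
REFERENCES
\end{center}

\begin{list}{}{\setlength{\rightmargin}{\leftmargin}}
\item Aggarwal, G., Gupta, A., Wang, Y., and Zhao, M. (2026a): ``Asymmetric Trading Prophets'', arXiv:2607.01516.
\item Aggarwal, G., Gupta, A., Wang, Y., and Zhao, M. (2026b): ``Nearly Tight Bounds for Asymmetric Trading Prophets via Two-Sided OCRS'', arXiv:2612.47460.
\item Alaei, S. (2014): ``Bayesian Combinatorial Auctions: Expanding Single Buyer Mechanisms to Many Buyers'', {\it SIAM Journal on Computing}, {\bf 43}, 930--972.
\item Azar, Y., Buchbinder, N., Levin, R., and Vardi, O. (2025a): ``Trading Prophets with Initial Capital'', arXiv:2510.16516.
\item Azar, Y., Buchbinder, N., Levin, R., and Vardi, O. (2025b): ``Competitive Bundle Trading'', arXiv:2507.23047.
\item Bertsekas, D. P., and Shreve, S. E. (1978): {\it Stochastic Optimal Control: The Discrete Time Case}. New York: Academic Press.
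\item Cohen, I. R. (2026): ``Balanced Posted Prices in Stationary Two-Sided Markets'', arXiv:2610.31153.
\item Correa, J., Cristi, A., D\"utting, P., Hajiaghayi, M., Olkowski, J., and Schewior, K. (2023): ``Trading Prophets'', arXiv:2305.15566.
\item Dinkelbach, W. (1967): ``On Nonlinear Fractional Programming'', {\it Management Science}, {\bf 13}, 492--498.
\item Feinberg, E. A., and Liang, Y. (2016): ``On the Optimality Equation for Average Cost Markov Decision Processes and its Validity for Inventory Control'', arXiv:1609.08252.
\item Makowski, M., Piotrowski, E. W., S\l adkowski, J., and Syska, J. (2015): ``The Intensity of the Random Variable Intercept in the Sector of Negative Probabilities'', arXiv:1503.07495.
\item Piotrowski, E. W., and S\l adkowski, J. (2001): ``The Merchandising Mathematician Model. Stochastic Demand and Supply'', arXiv:cond-mat/0102174.
\item Piotrowski, E. W., and S\l adkowski, J. (2008): ``A Model of Subjective Supply-Demand: The Maximum Boltzmann/Shannon Entropy Solution'', arXiv:0811.2084.
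\item Rajput, S., Chiplunkar, A., and Vaish, R. (2025): ``Trading Prophets: How to Trade Multiple Stocks Optimally'', arXiv:2504.12823.
\item Rockafellar, R. T. (1970): {\it Convex Analysis}. Princeton: Princeton University Press.
\end{list}

\end{document}
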